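\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Arm}{\mathrm{Arm}}
\newcommand{\D}{\mathrm{D}}

\begin{document}

\title[Differentiability and analyticity of the excursion set density]{Differentiability and analyticity of the excursion set density of planar Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c_{ES}(\ell)$ and $c_{LS}(\ell)$ be the mean numbers per unit area of excursion set and level set components of a smooth stationary planar Gaussian field at level $\ell$. Beliaev, McAuley and Muirhead proved that these functions are $C^1$ under assumptions on the correlations, the low frequencies and the one-arm probability. We prove that they are $C^1$ for every isotropic field, including the Random Plane Wave, and for every field whose spectral measure is not singular. Under weaker assumptions than theirs we prove that they are $C^2$. Away from level zero we show that they are analytic for a class of fields containing the Bargmann-Fock field, and $C^\infty$ for the Random Plane Wave. For the Bargmann-Fock field this establishes all of the regularity that those authors conjectured. Their prediction that there is no third derivative at zero remains open.
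\end{abstract}

\maketitle

\section{Introduction}

Let $f:\R^2\to\R$ be a smooth stationary centred Gaussian field. Nazarov and Sodin \cite{NS} proved that the mean number of components of $\{f=0\}$ inside a large ball is asymptotically proportional to its area. The same holds for the excursion set $\{f\ge\ell\}$ and the level set $\{f=\ell\}$ at any level, and we write $c_{ES}(\ell)$ and $c_{LS}(\ell)$ for the constants of proportionality. This paper is about the regularity of these two functions.

The model for this question is the number of clusters per vertex in Bernoulli percolation. Aizenman, Kesten and Newman \cite{AKN} showed that it is a $C^1$ function of the parameter in every dimension. In the plane, Kesten \cite{Ke} showed that it is analytic off the critical point and $C^2$ at that point, and it is expected to have no third derivative there (see \cite[Chapters 4 and 9]{Gr}). For the discrete Gaussian free field the corresponding function is analytic at non-critical levels by work of Panagiotis and Severo \cite{PS}, and $C^1$ at all levels by work of McAuley and Muirhead \cite{MM}.

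For smooth planar fields, Beliaev, McAuley and Muirhead proved that $c_{ES}$ and $c_{LS}$ are absolutely continuous \cite{BMM1}. In \cite{BMM2} they proved continuous differentiability under three assumptions: the covariance and its derivatives decay like $|x|^{-1-\nu}$, the spectral density is bounded below near the origin, and the one-arm probability at level zero decays polynomially. To our knowledge this is the strongest previous result. It covers the Bargmann-Fock field but not the Random Plane Wave, for which they expected the same conclusion. They also conjectured that, for fields behaving like Bernoulli percolation, the densities are analytic on $\R\setminus\{0\}$ and twice but not three times differentiable at $0$.

We remove all three assumptions from the $C^1$ theorem, and we prove the conjectured analyticity and twice differentiability for a class of fields which includes the Bargmann-Fock field. We do not prove that the third derivative fails to exist. For the Random Plane Wave we obtain $C^1$ at zero and $C^\infty$ elsewhere, which falls short of the conjecture.

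In lattice models a change of parameter is locally an absolutely continuous change of measure, and the results above rest on this. For the Bargmann-Fock field the laws of $f$ and $f+\ell$ are mutually singular on every open set, and for the Random Plane Wave constants cannot even be approximated in the Cameron-Martin space. We get around this in two ways. For the $C^1$ theorem we follow the scheme of \cite{AKN}: the density is convex up to a smooth term, and a kink is excluded by a fluctuation bound applied to each cluster separately. The independent variables for this bound come from a small part of the field, evaluated at the sparse set of saddles whose height is close to the level. For higher regularity we use complex shifts, as in \cite{PS}, on events where finitely many Gaussian coordinates certify the topology of a level line.

\section{Main results}

Write $K(x)=\E[f(0)f(x)]=\int e^{it\cdot x}\,d\mu(t)$. The following is assumed throughout.

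\begin{assumption}\label{a:main}
The field $f$ is stationary and centred, $K(0)=1$, and $K\in C^{4+\eta'}$ for some $\eta'>0$. Moreover at least one of the following holds:
\begin{enumerate}
\item[(a)] $\mu$ is not singular with respect to Lebesgue measure;
\item[(b)] $\mu$ is rotation invariant and $\mu(\{0\})=0$.
\end{enumerate}
\end{assumption}

Then $f\in C^{2+\eta}_{\mathrm{loc}}$ almost surely for some fixed $\eta\in(0,1)$. The non-degeneracy conditions of \cite[Assumptions 2.1 and 2.7]{BMM2} hold, and in particular $(f(x),\nabla f(x),f(y),\nabla f(y))$ is non-degenerate for $x\ne y$. In case (b) this is \cite[Lemma A.2]{BMM2}; in case (a) it holds because a non-trivial exponential polynomial vanishes only on a null set. An atom of $\mu$ at the origin would convolve the densities with a Gaussian and make them entire, so nothing is lost by excluding it in (b).

The main examples are the Random Plane Wave (RPW), with $K(x)=J_0(|x|)$, and the Bargmann-Fock (BF) field, with $K(x)=e^{-|x|^2/2}$. By \cite{BMM1} (see the proof of \cite[Proposition 2.14]{BMM2}),
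\begin{equation}\label{e:euler}
c_{LS}(\ell)=c_{ES}(\ell)+c_{ES}(-\ell),\qquad c_{ES}(\ell)-c_{ES}(-\ell)=\frac{\sqrt{\det\nabla^2K(0)}}{(2\pi)^{3/2}}\,\ell e^{-\ell^2/2}.
\end{equation}
Hence the two densities have the same regularity, and we may work with whichever is convenient.

\subsection{Continuous differentiability}

A saddle $x$ of $w$ is \emph{lower connected} if it lies in the closure of only one component of $\{w<w(x)\}$, \emph{upper connected} if the same holds for $\{w>w(x)\}$, and \emph{infinite four-arm} if it is neither. As in \cite{BMM2}, $\tilde f_\ell$ denotes $f$ conditioned, in the Palm sense, to have a saddle at the origin at level $\ell$.

\begin{theorem}\label{t:C1}
The functions $c_{ES}$ and $c_{LS}$ are continuously differentiable on $\R$, and become convex after adding a multiple of $\ell^2$. For every $\ell$, the saddle of $\tilde f_\ell$ at the origin is almost surely not infinite four-arm.
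\end{theorem}

Some condition like (a) or (b) is needed, since the densities have a kink at zero when $\mu$ is supported on four points \cite{BMM1}.

\subsection{The second derivative}

Let $\Lambda_r=[-r,r]^2$, and let $\Arm_\ell(r,R)$ be the event that a path in $\{f\ge\ell\}$ joins $\Lambda_r$ to $\partial\Lambda_R$. For non-integer $s>0$, $C^s$ denotes the local H\"older class.

\begin{assumption}\label{a:low}
On a neighbourhood of the origin, $\mu$ dominates a positive multiple of Lebesgue measure.
\end{assumption}

\begin{theorem}\label{t:C2}
Under Assumption~\ref{a:low}, $c_{ES},c_{LS}\in C^s(\R)$ for every $s<2$. If also $\P(\Arm_0(1,R))\le c_1R^{-c_2}$ for some $c_1,c_2>0$ and all $R>1$, then $c_{ES},c_{LS}\in C^{s}(\R)$ for some $s>2$.
\end{theorem}

Both hypotheses are among those of the $C^1$ theorem \cite[Theorem 2.10]{BMM2}, and no decay of correlations is required. The one-arm bound holds for the BF field \cite{BG}.

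\subsection{Non-critical levels}

\begin{assumption}\label{a:sub}
For every $\ell>0$, $\liminf_{r\to\infty}\P(\Arm_\ell(r,2r))=0$.
\end{assumption}

This holds whenever $f$ is almost surely $C^3$, $K(x)\to0$ at infinity, and the law of $f$ has the symmetries of the square. Indeed, for such fields Muirhead, Rivera and Vanneuville \cite[Theorem 1.7]{MRV} give a sequence of scales $r\to\infty$ along which, for each $\ell>0$, the probability that $\{f\ge\ell\}$ crosses an $r\times4r$ rectangle in the short direction tends to zero.

\begin{theorem}\label{t:off}
Suppose that Assumption~\ref{a:sub} holds.
\begin{enumerate}
\item Suppose $|K(x)|\le C|x|^{-\nu}$ for some $\nu>0$, and that either $K\in C^\infty$ or Assumption~\ref{a:low} holds. Then $c_{ES}$ and $c_{LS}$ are $C^\infty$ on $\R\setminus\{0\}$.
\item Suppose $|\partial^\alpha K(x)|\le C|x|^{-\nu}$ for some $\nu>2$ and all $|\alpha|\le4$, and that $d\mu(t)\ge ce^{-|t|^2/c}\,dt$ for some $c>0$. Then $c_{ES}$ and $c_{LS}$ are real analytic on $\R\setminus\{0\}$.
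\end{enumerate}
\end{theorem}

\begin{corollary}
For the BF field, $c_{ES}$ and $c_{LS}$ are $C^2$ on $\R$ and analytic on $\R\setminus\{0\}$. For the RPW they are $C^1$ on $\R$ and $C^\infty$ on $\R\setminus\{0\}$.
\end{corollary}

The remaining clause of the conjecture cannot follow from symmetry, positive correlations and the location of the phase transition alone.

\begin{proposition}\label{p:long}
If $d\mu(t)\ge c|t|^{\beta-2}\,dt$ near the origin for some $c>0$ and $\beta\in(0,2)$, then $c_{ES},c_{LS}\in C^s(\R)$ for every $s<2/\beta$.
\end{proposition}

For example, the densities are $C^3$ on $\R$ when $K(x)=(1+|x|^2)^{-\beta/2}$ with $\beta<2/3$. This does not contradict the conjecture, as these fields are not expected to belong to the universality class of Bernoulli percolation \cite{We}.

\subsection{Outline of the remainder of the paper}

Section~\ref{s:prelim} collects topological and analytic tools. Theorem~\ref{t:C1} is proved in Section~\ref{s:C1}, Theorem~\ref{t:C2} and Proposition~\ref{p:long} in Section~\ref{s:C2}, and Theorem~\ref{t:off} in Section~\ref{s:off}. Constants $c,C>0$ may change from line to line. They may depend on the field, on the bounded interval of levels under consideration, and on exponents that have been fixed.

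\section{Preliminaries}\label{s:prelim}

\subsection{Topological stability}

The \emph{faces} of a closed rectangle are its interior, its open sides and its corners. Write $\nabla_F$ for the gradient along a face $F$ (zero at a corner), and call $x\in F$ a \emph{stratified critical point} of $w$ if $\nabla_Fw(x)=0$. Given a $C^1$ path $(w_s)_{s\in[0,1]}$ of $C^2$ functions, a \emph{flip} is a pair $(x,s)$ such that $x$ is a stratified critical point of $w_s$ and $w_s(x)=0$. Let $N_\Lambda(w)$ be the number of components of $\{w\ge0\}$ inside the interior of a rectangle $\Lambda$. We use two standard facts of stratified Morse theory \cite{GM}; see \cite{BMM4} for their use in this setting.
\begin{enumerate}
\item[(M1)] If there is no flip in a rectangle, or in any of finitely many lattice squares, then on this set a face-preserving isotopy carries $\{w_0\ge0\}$ to $\{w_1\ge0\}$ and $\{w_0=0\}$ to $\{w_1=0\}$.
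\item[(M2)] If the flips in $\Lambda$ are finite in number, have $0<s<1$, and occur at non-degenerate stratified critical points, then $|N_\Lambda(w_1)-N_\Lambda(w_0)|$ is at most an absolute constant times their number.
\end{enumerate}

We use the weighted Kac-Rice formula \cite[Chapter 6]{AW}. By \cite[Section 2]{AAL} it applies to Gaussian maps $\R^k\to\R^k$ with $C^1$ paths and non-degenerate marginals, and the zeros of such maps are almost surely non-degenerate. We always condition on a uniformly non-degenerate vector. So, by Gaussian regression, the $C^{2+\eta}$ norms of the conditioned fields on unit balls have uniform Gaussian tails.

For $u\in\Z^2$ let $Q_u=u+[0,1]^2$, and set
\[
\|w\|_u=\sup_{Q_u}(|w|+|\nabla w|),\qquad \Delta_u(w)=\min_F\min_{\overline F}(|w|+|\nabla_Fw|),
\]
where $F$ ranges over the faces of $Q_u$. Note that $|\Delta_u(w)-\Delta_u(w')|\le\|w-w'\|_u$. For finite $D\subset\Z^2$, let $N_D(w)$ be the number of components of $\{w=0\}$ which meet $Q_u$ exactly when $u\in D$. By (M1),
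\begin{equation}\label{e:stable}
\|w-w'\|_u<\Delta_u(w')\ \text{ for all }u\in D\quad\Longrightarrow\quad N_D(w)=N_D(w').
\end{equation}
Sums over $D$ always run over finite sets which contain $0$ and are connected when diagonal neighbours are allowed. There are at most $C^n$ of these with $|D|\le n$, and their squares lie in $\Lambda_n$. The densities are the intensities of the stationary processes of bounded components, so
\begin{equation}\label{e:transport}
c_{LS}(\ell)=\sum_D|D|^{-1}\E N_D(f-\ell).
\end{equation}
Let $Z$ be the number of stratified critical points of $f$ in $Q_0$. Almost surely $\sum_DN_D(f-\ell)\le Z$. Indeed, a level line inside $Q_0$ is the outer boundary of a component of $\{f\ne\ell\}$, which contains an extremum, and consecutive zeros of $f-\ell$ on $\partial Q_0$ are separated by a stratified critical point.

The next lemma uses a device from \cite{NS}.

\begin{lemma}\label{l:local}
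We have $\E Z^q<\infty$ for some $q>1$, and $\E\Delta_0(f-\ell)^{-1/4}\le C$.
\end{lemma}

\begin{proof}
Let $H$ be the $\eta$-H\"older seminorm of $\nabla^2f$ on $Q_0$, let $r\in(0,1)$, and let $F$ be a face of positive dimension. The critical points on $F$ at which all singular values of $\nabla_F^2f$ exceed $Hr^\eta$ are $r$-separated, so there are at most $Cr^{-2}$ of them. By the Kac-Rice formula the others have expected number at most $Cr^\eta$. Taking $r$ of order $n^{-1/2}$, Markov's inequality gives $\P(Z>n)\le Cn^{-1-\eta/2}$.

Next put $M_u=1+\|f\|_{C^2(Q_u)}$ and
\[
J_u=1+\sum_F\int_F(|f-\ell|+|\nabla_Ff|)^{-\dim F-1/2},
\]
with counting measure at the corners. Suppose $\Delta=\Delta_u(f-\ell)\le1$ is attained at $x\in\overline F$. Then $|f-\ell|+|\nabla_Ff|\le C\Delta$ at all points of $F$ within distance $\Delta/M_u$ of $x$. Hence
\begin{equation}\label{e:NS}
\max\{1,\Delta_u(f-\ell)^{-1/2}\}\le CM_u^2J_u.
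\end{equation}
As $(f,\nabla_Ff)$ has a bounded density in $\R^{\dim F+1}$, we have $\E J_0\le C$. The Cauchy-Schwarz inequality finishes the proof.
\end{proof}

Let $\varepsilon_n(\ell)$ be the part of the sum \eqref{e:transport} with $|D|>n$. Let $\mathcal L_n(\ell)$ be the event that some component of $\{f=\ell\}$ meets $Q_0$ and more than $n$ unit squares. By H\"older's inequality and the symmetry $f\mapsto-f$, for large $n$,
\begin{equation}\label{e:tail}
\varepsilon_n(\ell)\le Cn^{-1}\P(\mathcal L_n(\ell))^{1-1/q},\qquad \P(\mathcal L_n(\ell))\le\P(\Arm_{|\ell|}(1,\sqrt n/3)).
\end{equation}

\subsection{Holomorphic approximation}

The first lemma is a form of Bernstein's classical inverse theorems.

\begin{lemma}\label{l:bern}
Let $\varphi$ be a function on a bounded open interval $I$. For large $n$, let $F_n$ be holomorphic on $I+i(-b_n,b_n)$, and let $\beta,\sigma>0$.
\begin{enumerate}
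\item If $b_n=n^{-\beta}$, $|F_n|\le Cn^C$, and $|\varphi-F_n|\le Cn^{-\sigma}$ on $I$, then $\varphi\in C^s(I)$ for all $s<\sigma/\beta$.
\item If $b_n=1$, $|F_n|\le Ce^{Cn}$, and $|\varphi-F_n|\le Ce^{-\sigma n}$ on $I$, then $\varphi$ is analytic on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the two-constants theorem, for each $\kappa>0$ there is $\delta>0$ with the following property. If a holomorphic function is bounded by $M$ on a disc with real centre, and by $\varepsilon\le M$ on the real diameter, then it is bounded by $\varepsilon^{1-\kappa}M^\kappa$ on the disc shrunk by the factor $\delta$.

For (1), apply this to $G_j=F_{2^{j+1}}-F_{2^j}$ with $\kappa$ small. Cauchy's estimates give $|G_j^{(k)}|\le C2^{-j(\sigma'-k\beta)}$ on compact subintervals, for any $\sigma'<\sigma$ and $k\ge0$. By interpolation $\sum_jG_j$ converges in $C^s$ for $s<\sigma'/\beta$. For (2), the same bound shows that $\sum_n(F_{n+1}-F_n)$ converges uniformly on a complex neighbourhood of each point of $I$.
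\end{proof}

\begin{lemma}\label{l:shift}
Under $\P_\ell$, let $\xi_1,\dots,\xi_m$ be independent $\mathcal N(-\ell,a^2)$ variables. Let $\Psi\ge0$ be a function of these and of an independent random element whose law does not depend on $\ell$. If $F(\ell)=\E_\ell\Psi$ is bounded on an open interval $I$, then it extends holomorphically to $I+i\R$, and
\[
|F(\ell+iy)|\le e^{my^2/2a^2}F(\ell).
\]
\end{lemma}

\begin{proof}
Integrate $\Psi$ against the Gaussian density with complex mean, and use the identity $|e^{-(x+\ell+iy)^2/2a^2}|=e^{y^2/2a^2}e^{-(x+\ell)^2/2a^2}$. Holomorphy follows for bounded $\Psi$, and then in general by truncation and Montel's theorem.
\end{proof}

The right-hand side is proportional to $F(\ell)$. We can therefore sum this bound over all possible shapes of a cluster without paying for their number.

\section{Continuous differentiability}\label{s:C1}

\subsection{Convexity}

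Let $p_{m^+}$, $p_s$, $p_{s^-}$ and $p_{s^+}$ be the densities, per unit area and unit height, of maxima, saddles, lower connected saddles and upper connected saddles. We quote the following from \cite{BMM1} and \cite[Proposition 2.5, Theorems 2.6 and 2.11]{BMM2}. The function $c_{ES}$ is absolutely continuous, and almost everywhere
\[
c_{ES}'=p_{s^-}-p_{m^+},\qquad p_{s^-}+p_{s^+}=p_s,\qquad p_{s^+}(\ell)=p_{s^-}(-\ell).
\]
Moreover $p_s$ is continuous and positive, and a version of $p_{s^-}$ is
\[
p^*(\ell)=p_s(\ell)\,\P(\text{the saddle of $\tilde f_\ell$ at the origin is lower connected}).
\]
In \cite{BMM2} the ratio $p^*/p_s$ is shown to be monotone for certain isotropic fields. A weaker statement holds in general.

\begin{proposition}\label{p:convex}
For some $C$, the function $p^*(\ell)+C\ell$ is non-decreasing and $c_{ES}(\ell)+C\ell^2$ is convex.
\end{proposition}

\begin{proof}
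Let $f^0$ be $f$ conditioned on $f(0)=0$ and $\nabla f(0)=0$. Given $f(0)=\ell$ and $\nabla f(0)=0$, the field $f-\ell$ has the law of $w_\ell=f^0-\ell(1-K)$. Let $\pi(\ell)$ be the density of $(f(0),\nabla f(0))$ at $(\ell,0)$, and put $W_\ell=\pi(\ell)\max\{-\det\nabla^2w_\ell(0),0\}$. Then $p_s(\ell)=\E W_\ell$, and the law of $\tilde f_\ell-\ell$ is that of $w_\ell$ biased by $W_\ell$ \cite[Lemma 3.2]{BMM2}. Thus $p^*(\ell)=\E[W_\ell I_\ell]$, where $I_\ell$ indicates that the origin is a lower connected saddle of $w_\ell$.

Let $\ell<\ell'$. Since $K\le1$ we have $w_{\ell'}\le w_\ell$. Suppose that $W_\ell,W_{\ell'}>0$, and choose a direction $e$ in which $\nabla^2w_\ell(0)$ is negative. Then $\nabla^2w_{\ell'}(0)$ is also negative in this direction. So for small $r$ the points $\pm re$ lie in the two opposite negative sectors of each function. If they are joined in $\{w_\ell<0\}$, they are joined in $\{w_{\ell'}<0\}$. Hence $W_{\ell'}I_{\ell'}\ge\min\{W_\ell,W_{\ell'}\}I_\ell$ in all cases, and
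\[
p^*(\ell')\ge p^*(\ell)-\E|W_\ell-W_{\ell'}|\ge p^*(\ell)-C(\ell'-\ell).
\]
The constant is global because of the Gaussian factor $\pi$. The analogous formula for $p_{m^+}$ shows that it is Lipschitz, and convexity follows.
\end{proof}

Fix $\ell_0$ and write $\D_t\varphi=\varphi(\ell_0+t)+\varphi(\ell_0-t)-2\varphi(\ell_0)$. By Proposition~\ref{p:convex},
\begin{equation}\label{e:jump}
\D_tc_{ES}=Jt+o(t)\quad\text{as }t\downarrow0,
\end{equation}
where $J\ge0$ is the jump of the derivative at $\ell_0$. We must show that $J=0$.

\subsection{Two estimates}

The first is a version of the bound in \cite{AKN}, valid on any graph.

\begin{lemma}\label{l:graph}
Consider a finite multigraph with $n$ edges, real numbers $a_e$, and independent standard Gaussians $\xi_e$. Declare $e$ open if $\xi_e-\vartheta\ge a_e$, and let $k(\vartheta)$ be the expected number of open clusters. For $0<\theta<1/2$,
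\[
|k(\theta)+k(-\theta)-2k(0)|\le Cn\theta^2\log(1/\theta),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Define the size of a cluster to be the number of edges, open or closed, with an endpoint in it. The number of clusters of size zero is deterministic. Let $k_j(\vartheta)$ be the expected number with size in $[2^j,2^{j+1})$, so that $k_j\le2n2^{-j}$. Whether a given vertex set of such a size is a cluster depends on fewer than $2^{j+1}$ variables. Summing Lemma~\ref{l:shift} over vertex sets gives $|k_j(\vartheta+iy)|\le2n2^{-j}e^{2^jy^2}$. Cauchy's estimate on a circle of radius $2^{-j/2}$ then gives $|k_j''|\le Cn$. So the second difference of $k_j$ is at most $Cn\min\{\theta^2,2^{-j}\}$, and we sum over $j$.
\end{proof}

Let $m_\ell(R)$ be the intensity of bounded components of $\{f\ge\ell\}$ whose width or height exceeds $R$.

\begin{lemma}\label{l:large}
For $R\ge4$ we have $m_\ell(R)\le C/R$. In case (b), $R\,m_\ell(R)\to0$ as $R\to\infty$ and $\ell\to\ell_0$ jointly.
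\end{lemma}

\begin{proof}
For $r\in\mathbb N$, let $Y_\ell(r)$ count the components of $\{f\ge\ell\}\cap\Lambda_{2r}$ that meet both $\Lambda_r$ and $\partial\Lambda_{2r}$. Tile the plane by translates of $\Lambda_r$. A component of width or height greater than $R\ge4r$ meets at least $R/2r$ tiles, and contributes to the translate of $Y_\ell(r)$ at each. Hence
\[
R\,m_\ell(R)\le\E Y_\ell(r)/2r.
\]
The variable $Y_\ell(r)$ is bounded by the number of stratified critical points in $\Lambda_{2r}$, which gives the first claim. By (M1) and dominated convergence, $\E Y_\ell(r)$ is continuous in $\ell$. It remains to show that $\liminf_r\E Y_{\ell_0}(r)/r=0$ in case (b).

Almost surely $\{f=\ell_0\}$ is a locally finite disjoint union of simple closed curves and properly embedded lines. Each separates the plane, so the adjacency graph of the components of $\{f\ne\ell_0\}$ is a tree. Let $T(x,y)$ be the distance in this tree between the components containing $x$ and $y$. Equivalently, it is the least number of times that a polygonal path from $x$ to $y$ meets $\{f=\ell_0\}$. The Kac-Rice formula gives $\E T(x,y)\le C|x-y|$.

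In case (b) we have $K\to0$, so $f$ is mixing. By Kingman's subadditive ergodic theorem and isotropy, $T(x,y)/|x-y|$ converges in $L^1$ to a constant $\tau$ as $|x-y|\to\infty$. Every tree metric satisfies
\[
T(x_1,x_3)+T(x_2,x_4)\le\max\{T(x_1,x_2)+T(x_3,x_4),\ T(x_1,x_4)+T(x_2,x_3)\}.
\]
Applied to the consecutive corners of a large square, this gives $2\sqrt2\,\tau\le2\tau$. So $\tau=0$.

Given $\delta>0$, choose $n$ with $\E T(0,ne_1)<\delta n$. By dominated convergence there is $L$ such that this inequality persists when paths must stay within distance $L$ of the segment $[0,ne_1]$. Let $r>2L$ be a multiple of $2n$, and concatenate optimal such paths around $\partial\Lambda_{3r/2}$. We obtain a closed curve in $\Lambda_{2r}\setminus\Lambda_r$ which winds around $\Lambda_r$ and meets $\{f=\ell_0\}$ at most $12\delta r$ times on average. Every component counted by $Y_{\ell_0}(r)$ meets this curve. Hence $\E Y_{\ell_0}(r)\le1+12\delta r$.
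\end{proof}

\subsection{Comparison with independent percolation}

We choose a stationary field $g$ of unit variance whose spectral measure is at most $C\mu$. In case (a) we take this measure to have a bounded, compactly supported density. In case (b) we take it rotation invariant, with compact support away from the origin. The covariance $K_g$ and its derivatives tend to zero at infinity, and
\begin{equation}\label{e:S}
S(R):=\int_{|x|\le3R}K_g(x)^2\,dx\le\begin{cases}C&\text{in case (a),}\\CR&\text{in case (b),}\end{cases}
\end{equation}
by Plancherel's theorem and the bound $|J_0(r)|\le Cr^{-1/2}$ respectively. For small $\epsilon$ we may write $f=h+\epsilon g$, where $h$ is independent of $g$ and has spectral measure between $\mu/2$ and $\mu$. Put $n_\Lambda(\ell)=\E N_\Lambda(f-\ell)$.

\begin{proposition}\label{p:box}
Fix $\theta\in(0,1/10)$ and $\delta>0$. Let $\epsilon=\delta/R$, and let $\Lambda$ be a rectangle with side lengths in $\{R,2R\}$. Then
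\[
\limsup_{R\to\infty}\frac{|\D_{\theta\epsilon}n_\Lambda|}{\epsilon R^2}\le C\theta^{3/2}+C_\theta\limsup_{R\to\infty}(\epsilon S(R))^{1/3},
\]
where $C$ does not depend on $\theta$ or $\delta$, and $C_\theta$ does not depend on $\delta$.
\end{proposition}

\begin{proof}
Put $A=\theta^{-1/4}$, $\lambda=\theta^2$ and $\varrho=\theta^{4/\eta}$, and let $R$ be large. We use the following consequence of the contraction mapping theorem and Taylor's formula.
\begin{enumerate}
\item[($*$)] Let $H$ be a symmetric matrix with singular values at least $\lambda$. Suppose $\|\nabla^2w-H\|\le\lambda/2$ on $B(x,2\varrho)$ and $|\nabla w(x)|<\lambda\varrho/4$. Then $w$ has exactly one critical point $y$ in this ball, $|y-x|\le2|\nabla w(x)|/\lambda<\varrho/2$, and $|w(y)-w(x)|\le3|\nabla w(x)|^2/\lambda$.
\end{enumerate}
Call a critical point $x$ of $h$ \emph{good} if $|h(x)-\ell_0|\le A\epsilon$, $B(x,2\varrho)\subset\Lambda$, the singular values of $\nabla^2h(x)$ are at least $\lambda$, and $\|\nabla^2h-\nabla^2h(x)\|\le\lambda/4$ on $B(x,2\varrho)$. Let $x_1,\dots,x_n$ be the good points. The open balls $B_i=B(x_i,\varrho)$ are disjoint by ($*$), and $\E n\le CA\epsilon R^2$ by the Kac-Rice formula. For $\vartheta\in\{0,\pm\theta\}$ consider the path
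\[
w_s=h-\ell_0+s\epsilon(g-\vartheta),\qquad\text{so that}\quad w_1=f-\ell_0-\vartheta\epsilon.
\]

\emph{Step 1: most flips occur near good points.}
Let $\mathcal E=\{\|g\|_{C^2(\Lambda)}\le\log R\}$, an event of probability tending to one. On $\mathcal E$ let $X$ count the flips in $\Lambda\setminus\bigcup_iB_i$, and off $\mathcal E$ let it count all flips in $\Lambda$. We claim that
\begin{equation}\label{e:X}
\E X\le(C\theta^2+o(1))\,\epsilon R^2.
\end{equation}
Apply the Kac-Rice formula to $(x,s)\mapsto(w_s(x),\nabla_Fw_s(x))$ on each face $F$. At a flip its Jacobian is $\epsilon|g(x)-\vartheta||\det\nabla_F^2w_s(x)|$. Together with Bulinskaya's lemma, this shows that the hypotheses of (M2) hold almost surely. The expected number of flips within distance $1$ of $\partial\Lambda$ is $O(\epsilon R)$. Among the other flips, consider those at which one of the following fails:
\begin{enumerate}
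\item[(i)] $\mathcal E$ occurs;
\item[(ii)] $|g(x)-\vartheta|\le A/2$;
\item[(iii)] the singular values of $\nabla^2w_s(x)$ are at least $2\lambda$;
\item[(iv)] $\|\nabla^2w_s-\nabla^2w_s(x)\|\le\lambda/10$ on $B(x,3\varrho)$.
\end{enumerate}
Their expected numbers are at most $\epsilon R^2$ times $o(1)$, $Ce^{-cA^2}$, $C\lambda$ and $C\varrho^\eta/\lambda$ respectively. For (iii) we used that the determinant is then at most $2\lambda\|\nabla^2w_s(x)\|$, and for (iv) we applied Markov's inequality to the H\"older seminorm. Each of the last three bounds is at most $C\theta^2$.

Now suppose (i)--(iv) hold at a flip $(x,s)$. Then $|h(x)-\ell_0|\le A\epsilon/2$ and $|\nabla h(x)|=O(\epsilon\log R)$. By ($*$), $h$ has a critical point within distance $O(\epsilon\log R)$ of $x$, with value $h(x)+o(\epsilon)$. This point is good, so $x\in\bigcup_iB_i$. This proves \eqref{e:X}.

\emph{Step 2: a graph.}
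Fix a smooth $\chi:\R^2\to[0,1]$, compactly supported in $B(0,\varrho)$ and equal to $1$ on $B(0,\varrho/2)$. For $\sigma\in\{-1,1\}^n$ put
\[
b_\sigma=\sqrt\epsilon\sum_i\sigma_i\chi(\cdot-x_i),\qquad \Gamma(\sigma)=N_\Lambda(w_0+b_\sigma).
\]
The function $\Gamma$ depends only on $h$. Move $\sigma_i$ continuously from $-1$ to $1$. By ($*$) the only critical point in $B_i$ is $x_i$, and its value crosses zero once. So the excursion set changes only inside $B_i$, by the attachment of a cell of dimension $0$, $1$ or $2$ according as $x_i$ is a maximum, saddle or minimum.

Define a multigraph whose vertices are the components of $(\{w_0+b_{(-1,\dots,-1)}\ge0\}\cap\Lambda)\cup\partial\Lambda$. For each saddle $x_i$, add an edge between the components to which its $1$-cell is attached, and call it open if $\sigma_i=1$. Then
\begin{equation}\label{e:Gamma}
\Gamma(\sigma)=\#\{i:x_i\text{ is a maximum and }\sigma_i=1\}+\#\{\text{open clusters}\}-1.
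\end{equation}
In particular, changing one coordinate of $\sigma$ changes $\Gamma$ by at most one. By (M1), $\Gamma(\sigma)=N_\Lambda(w_0)$ when $\sigma_i=\operatorname{sgn}w_0(x_i)$ for all $i$.

\emph{Step 3: the graph counts components.}
Let $\sigma_i^g=\operatorname{sgn}w_1(x_i)$. On $\mathcal E$, let $\sigma_i^*$ be the sign of the unique critical value of $w_1$ in $B_i$. The path $w_1+sb_{\sigma^*}$ has no flips, because it moves each of these critical values away from zero. The path $w_s+b_{\sigma^*}$ has no flips in $B_i$, where its critical value is $\pm\sqrt\epsilon+O(\epsilon\log R)$. Elsewhere its flips are those of $w_s$. So (M1) and (M2) give
\[
|N_\Lambda(w_1)-\Gamma(\sigma^*)|\le CX\quad\text{on }\mathcal E.
\]
By ($*$), $\sigma_i^*=\sigma_i^g$ unless $|w_1(x_i)|\le\epsilon^{3/2}$, and given $h$ this has probability at most $C\sqrt\epsilon$. Off $\mathcal E$, comparing both terms with $N_\Lambda(w_0)$ gives $|N_\Lambda(w_1)-\Gamma(\sigma^g)|\le CX+n$. Since $\mathcal E$ is independent of $h$,
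\begin{equation}\label{e:step3}
\E|N_\Lambda(w_1)-\Gamma(\sigma^g)|\le(C\theta^2+o(1))\,\epsilon R^2.
\end{equation}

\emph{Step 4: the edges are nearly independent.}
Given $h$, write $(g(x_i))_i=\Sigma^{1/2}\xi$, where $\Sigma_{ij}=K_g(x_i-x_j)$ and $\xi$ is a standard Gaussian vector. Let $d_i^2=\E[(g(x_i)-\xi_i)^2\mid h]$. In the Hilbert-Schmidt norm,
\[
\sum_id_i^2=\|\Sigma^{1/2}-\mathrm{Id}\|^2\le\|\Sigma-\mathrm{Id}\|^2=\sum_{i\ne j}K_g(x_i-x_j)^2.
\]
The covariance of $(h(x),\nabla h(x),h(y),\nabla h(y))$ dominates a fixed multiple of that of the same vector for $g$. The latter is uniformly non-degenerate on $|x-y|\ge2\varrho$, by continuity and the decay of $K_g$ and its derivatives. Hence the two-point Kac-Rice formula gives $\E\sum_id_i^2\le C_\theta\epsilon^2R^2S(R)$.

Let $\sigma_i^\xi=\operatorname{sgn}(h(x_i)-\ell_0+\epsilon(\xi_i-\vartheta))$. For any $t>0$ we have $\P(\sigma_i^\xi\ne\sigma_i^g\mid h)\le t+d_i^2/t^2$, so this probability is at most $2d_i^{2/3}$. By H\"older's inequality,
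\begin{equation}\label{e:step4}
\E|\Gamma(\sigma^g)-\Gamma(\sigma^\xi)|\le2(\E n)^{2/3}\Big(\E\sum_id_i^2\Big)^{1/3}\le C_\theta\,\epsilon R^2(\epsilon S(R))^{1/3}.
\end{equation}

Finally, apply Lemma~\ref{l:graph} to \eqref{e:Gamma} conditionally on $h$. The first term of \eqref{e:Gamma} has conditional mean with second derivative at most $n$ in absolute value. So the second difference of $\E\Gamma(\sigma^\xi)$ over $\vartheta\in\{0,\pm\theta\}$ is at most
\[
C\theta^2\log(1/\theta)\,\E n\le C\theta^{3/2}\epsilon R^2.
\]
Combining this with \eqref{e:step3} and \eqref{e:step4} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C1}]
Let $\nu_\ell$ be the intensity measure of the widths and heights $(x,y)$ of the bounded components of $\{f\ge\ell\}$. Its total mass is $c_{ES}(\ell)$. For an $a\times b$ rectangle $\Lambda$, stationarity gives
\[
n_{a,b}(\ell):=n_\Lambda(\ell)=\int(a-x)_+(b-y)_+\,d\nu_\ell(x,y).
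\]
The function $(2R-x)_+-(R-x)_+$ takes values in $[0,R]$ and equals $R$ for $x\le R$. Therefore
\[
0\le c_{ES}(\ell)-R^{-2}\big(n_{2R,2R}-n_{2R,R}-n_{R,2R}+n_{R,R}\big)(\ell)\le m_\ell(R).
\]
Apply $\D_{\theta\epsilon}$ with $\epsilon=\delta/R$ and divide by $\epsilon$. By \eqref{e:jump} and Proposition~\ref{p:box},
\[
J\theta\le C\theta^{3/2}+C_\theta\limsup_{R\to\infty}\Big(\frac{\delta S(R)}R\Big)^{1/3}+\frac4\delta\limsup_{R\to\infty}\sup_{|\ell-\ell_0|\le\delta/R}R\,m_\ell(R).
\]
Now use \eqref{e:S} and Lemma~\ref{l:large}. In case (a) the second term vanishes and the third is at most $C/\delta$, and we let $\delta\to\infty$. In case (b) the second term is at most $C_\theta\delta^{1/3}$ and the third vanishes, and we let $\delta\to0$. In both cases $J\le C\theta^{1/2}$ for all small $\theta$, so $J=0$.

A differentiable convex function is $C^1$, so the claims about the densities follow from Proposition~\ref{p:convex} and \eqref{e:euler}. The monotone function $p^*(\ell)+C\ell$ agrees almost everywhere with a continuous function, and is therefore continuous. Hence $p^*(\ell)+p^*(-\ell)=p_s(\ell)$ for every $\ell$. A saddle cannot be both upper and lower connected, so this says that the saddle of $\tilde f_\ell$ is almost surely one or the other.
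\end{proof}

\section{The second derivative}\label{s:C2}

Suppose Assumption~\ref{a:low} holds. Then $f$ is the sum of $a\,\psi*W$ and an independent field, where $a>0$, $W$ is white noise, and $\psi$ is a real Schwartz function with $\int\psi=1$. Indeed, we may take $a$ small and $\hat\psi$ supported in a small ball. Under the hypotheses of Theorem~\ref{t:off}(2) we may instead take $\psi$ to be a Gaussian density.

Put $\xi_v=aW(Q_v)$ and $\phi_v=\psi*\one_{Q_v}$. Then
\[
f=f_0+\sum_{v\in\Z^2}\xi_v\phi_v,\qquad\sum_{v\in\Z^2}\phi_v\equiv1,
\]
where $f_0$ is independent of the $\xi_v$. Under $\P_\ell$ let the $\xi_v$ be independent $\mathcal N(-\ell,a^2)$ variables, and leave the law of $f_0$ unchanged. Then $w=f_0+\sum_v\xi_v\phi_v$ has the law of $f-\ell$. For finite sets $D\subset U\subset\Z^2$, with $d$ the Euclidean distance, define
\[
w^U=f_0+\sum_{v\in U}\xi_v\phi_v,\qquad\mathcal T_{U,D}=\{|\xi_v|\le d(v,D)\text{ for all }v\notin U\}.
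\]

\begin{lemma}\label{l:cert}
Let $\Psi\ge0$ be a function of $f_0$ and $(\xi_v)_{v\in U}$, and suppose $F(\ell)=\E_\ell[\Psi\one_{\mathcal T_{U,D}}]$ is bounded on a bounded open interval $I$. Then $F$ extends holomorphically to $I+i(-1,1)$, and
\[
|F(\ell+iy)|\le F(\ell)\exp\Big(C|U|y^2+C\sum_{v\notin U}e^{-d(v,D)}\Big),
\]
where $C$ depends only on $a$ and $I$.
\end{lemma}

\begin{proof}
We have $F(\ell)=\E_\ell[\Psi]\prod_{v\notin U}\pi_{d(v,D)}(\ell)$, where $\pi_r(\ell)=\P_\ell(|\xi_0|\le r)$. Each $\pi_r$ is entire. For $r\ge1$ we have $|\pi_r-1|\le Ce^{-r}$ on $I+i(-1,1)$, and $\pi_r\ge c$ on $I$. So the product converges uniformly and is bounded below on $I$, and $|\pi_r(\ell+iy)|\le(1+Ce^{-r})\pi_r(\ell)$. Apply Lemma~\ref{l:shift} to the first factor.
\end{proof}

\begin{proposition}\label{p:smooth}
Suppose Assumption~\ref{a:low} holds, and $\varepsilon_n\le Cn^{-\sigma}$ on a bounded open interval $I$. Then $c_{LS}\in C^s(I)$ for every $s<2\sigma$.
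\end{proposition}

\begin{proof}
Fix $\kappa>0$ small and $p$ large. For $|D|\le n$ let $U=U(D)=\{v:d(v,D)\le n^\kappa\}$, so that $|U|\le Cn^{1+2\kappa}$. Since $\psi$ is a Schwartz function, for large $n$ we have on $\mathcal T_{U,D}$, for every $u\in D$,
\[
\|w-w^U\|_u\le\sum_{v:|v-u|>n^\kappa}|v-u|\,\|\phi_v\|_u\le n^{-p}.
\]
Let $\mathcal G_D=\mathcal T_{U,D}\cap\{\Delta_u(w^U)>n^{-p}\text{ for all }u\in D\}$. On this event $N_D(w)=N_D(w^U)$ by \eqref{e:stable}. So Lemma~\ref{l:cert} applies to each term of
\[
F_n(\ell)=\sum_{|D|\le n}|D|^{-1}\E_\ell[N_D(w)\one_{\mathcal G_D}].
\]
On $I$ we have $0\le F_n\le c_{LS}\le\E Z$. Also $\sum_{v\notin U}e^{-d(v,D)}\le Cne^{-n^\kappa/2}\le C$. Hence $|F_n(\ell+iy)|\le C$ for $|y|<n^{-1/2-\kappa}$.

All the events $\mathcal G_D$ occur provided that $\Delta_u(w)>2n^{-p}$ for all $u\in\Lambda_n\cap\Z^2$, and $|\xi_v|\le\max\{n^\kappa,|v|-2n\}$ for all $v$. By Lemma~\ref{l:local} this fails with probability at most $Cn^{2-p/4}$. By H\"older's inequality,
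\[
0\le c_{LS}-F_n\le\varepsilon_n+Cn^{(2-p/4)(1-1/q)}\le Cn^{-\sigma}
\]
once $p$ is large enough. Apply Lemma~\ref{l:bern}(1) and let $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C2}]
By \eqref{e:tail}, Proposition~\ref{p:smooth} always applies with $\sigma=1$. Since $\Arm_{|\ell|}\subset\Arm_0$, under the one-arm bound it applies with $\sigma=1+c_2(1-1/q)/2$. Now use \eqref{e:euler}.
\end{proof}

The next lemma, which does not need Assumption~\ref{a:low}, lets us replace $f$ by any good approximation. Put
\[
\Phi_{n,p}(w)=\min\Big\{n^p,\sum_{|D|\le n}|D|^{-1}N_D(w)\Big\}.
\]

\begin{lemma}\label{l:approx}
For each $\sigma>0$ there are $p,p'>0$ with the following property. If $w$ is a random $C^2$ function with $\E\|w-(f-\ell)\|_{C^1(\Lambda_n)}\le Cn^{-p'}$, then
\[
|c_{LS}(\ell)-\E\Phi_{n,p}(w)|\le\varepsilon_n(\ell)+Cn^{-\sigma}.
\]
\end{lemma}

\begin{proof}
For $w=f-\ell$, the truncation at $n^p$ costs at most $\E(Z-n^p)_+\le Cn^{-p(q-1)}$. In general, by \eqref{e:stable}, $\Phi_{n,p}(w)=\Phi_{n,p}(f-\ell)$ unless $\|w-(f-\ell)\|_u\ge n^{-p'/2}$ or $\Delta_u(f-\ell)\le n^{-p'/2}$ for some $Q_u\subset\Lambda_n$. This has probability at most $Cn^{2-p'/8}$. Choose $p$ large, and then $p'$.
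\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:long}]
Take $p,p'$ from Lemma~\ref{l:approx} with $\sigma=1$. Fix $\kappa>0$ and an integer $k>p'/\kappa$. Choose a real $\phi$ with $\hat\phi\in C_c^\infty$ and $\phi(x)=1+O(|x|^k)$. (Multiply any such function with $k=1$ by a Taylor polynomial of its reciprocal.) Let $L=n^{1+\kappa}$ and $\phi^{(n)}=\phi(\cdot/L)$. Then $\|\phi^{(n)}-1\|_{C^1(\Lambda_n)}\le Cn^{-p'}$. For large $n$ the squared Cameron-Martin norm of $\phi^{(n)}$ is at most
\[
C\int L^4|\hat\phi(Lt)|^2|t|^{2-\beta}\,dt=CL^\beta.
\]
So $f$ is the sum of $\xi\phi^{(n)}$ and an independent field, where $\xi$ is Gaussian with variance $cL^{-\beta}$. By Lemma~\ref{l:shift} with $m=1$, the function $F_n(\ell)=\E\Phi_{n,p}(f-\ell\phi^{(n)})$ is entire, and is bounded by $Cn^p$ on $|y|<L^{-\beta/2}$. By Lemma~\ref{l:approx} and \eqref{e:tail}, $|c_{LS}-F_n|\le C/n$ on bounded intervals. Apply Lemma~\ref{l:bern}(1) and let $\kappa\to0$.
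\end{proof}

\section{Non-critical levels}\label{s:off}

\subsection{Subcritical decay}

Muirhead \cite{Mu} obtained a decoupling inequality by bounding the covariance of the thresholds of two increasing events. We use an exponential version of that bound.

\begin{lemma}\label{l:decouple}
Let $B_1,\dots,B_k$ be disjoint closed squares, and let $T_i$ be a function of $f|_{B_i}$ which is $1$-Lipschitz for the supremum norm. Put $\kappa_{ij}=\sup_{x\in B_i,y\in B_j}|K(x-y)|$. Then for $t>0$,
\[
\E\exp\Big(t\sum_iT_i\Big)\le\exp\Big(t^2\sum_{i<j}\kappa_{ij}\Big)\prod_i\E e^{tT_i}.
\]
\end{lemma}

\begin{proof}
Replace $f|_{B_i}$ by its piecewise linear interpolation on a fine mesh, and mollify. By dominated convergence we may then assume that $T_i$ is a smooth function of finitely many values $X_x=f(x)$, $x\in B_i$, with $\sum_x|\partial_xT_i|\le1$. Let $X'$ be independent of $X$, with the same law on each $B_i$ but independent across the squares. Evaluate $\Psi=\exp(t\sum_iT_i)$ at $\sqrt s\,X+\sqrt{1-s}\,X'$. The Gaussian interpolation formula gives
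\[
\frac d{ds}\E\Psi=t^2\sum_{i<j}\sum_{x\in B_i,\,y\in B_j}K(x-y)\,\E[\Psi\,\partial_xT_i\,\partial_yT_j]\le t^2\sum_{i<j}\kappa_{ij}\,\E\Psi.
\]
Integrate over $s\in[0,1]$.
\end{proof}

\begin{proposition}\label{p:decay}
Suppose Assumption~\ref{a:sub} holds and $|K(x)|\le C|x|^{-\nu}$ with $\nu>0$. Let $\ell>0$.
\begin{enumerate}
\item We have $\P(\Arm_\ell(1,R))\le C\exp(-R^c)$.
\item If $\nu>2$, the probability that a component of $\{f\ge\ell\}$ meets $Q_0$ and more than $n$ unit squares is at most $Ce^{-cn}$.
\end{enumerate}
\end{proposition}

For the RPW, part (1) may be compared with the bound $Ce^{-c\sqrt{\log R}}$ of \cite{MRV}.

\begin{proof}
Let $T_r$ be the supremum of $\min_\gamma f$ over paths $\gamma$ from $\Lambda_r$ to $\partial\Lambda_{2r}$. It is a $1$-Lipschitz function of $f|_{\Lambda_{2r}}$. By Assumption~\ref{a:sub}, $\P(T_r>\ell/8)\to0$ along some sequence $r\to\infty$. Along this sequence, Gaussian concentration gives $\P(T_r>\ell/8+s)\le e^{-s^2/2}$ for all $s\ge0$ and large $r$. Hence for each $t>0$ there are arbitrarily large $r$ with
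\begin{equation}\label{e:seed}
\E e^{tT_r}\le e^{t\ell/4}.
\end{equation}

(1) Fix $\lambda\ge20$ with $\lambda^\nu\ge4$. Cover each of $\partial\Lambda_{\lambda r}$ and $\partial\Lambda_{2\lambda r}$ by $C\lambda$ translates of $\Lambda_r$ centred on it. A path from $\Lambda_{\lambda r}$ to $\partial\Lambda_{2\lambda r}$ visits a translate from each family, and leaves the corresponding translate of $\Lambda_{2r}$. So $T_{\lambda r}\le\max\frac12(T+T')$, where the maximum is over at most $C\lambda^2$ pairs of translates of $T_r$ whose squares are at distance at least $r$. Lemma~\ref{l:decouple} gives
\[
\E e^{2tT_{\lambda r}}\le C\lambda^2e^{Ct^2r^{-\nu}}(\E e^{tT_r})^2.
\]
Put $t_k=2^kt_0$, $r_k=\lambda^kr_0$ and $a_k=t_k^{-1}\log\E e^{t_kT_{r_k}}$. Then
\[
a_{k+1}\le a_k+2^{-k}\big(t_0^{-1}\log(C\lambda^2)+Ct_0r_0^{-\nu}\big).
\]
Choose $t_0$ large, and then $r_0$ large and satisfying \eqref{e:seed} with $t=t_0$. Then $a_k\le\ell/2$ for all $k$, so $\P(T_{r_k}\ge\ell)\le\exp(-2^{k-1}t_0\ell)$. This implies (1).

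(2) Tile the plane by translates of $\Lambda_r$. Suppose that a component meeting $Q_0$ meets at least $k\ge10$ tiles. Then there is a connected family of exactly $k$ tiles, containing $\Lambda_r$, at each of which the translate of $T_r$ is at least $\ell$. There are at most $C_0^k$ such families, with $C_0$ absolute. In each family choose $k'=\lceil k/9\rceil$ tiles whose indices agree modulo $3$. As $\nu>2$, their doubles satisfy $\sum_{i<j}\kappa_{ij}\le Ck'r^{-\nu}$. By Markov's inequality, Lemma~\ref{l:decouple} and \eqref{e:seed}, the probability is at most
\[
C_0^k\exp\big(-k'(3t\ell/4-Ct^2r^{-\nu})\big).
\]
This is at most $e^{-k}$ if we choose $t$ large and then $r$ large. Each tile meets at most $Cr^2$ unit squares, and (2) follows.
\end{proof}

\subsection{Infinite differentiability}

Since $c_{LS}$ is even, it suffices to work on a bounded open interval $I$ whose closure lies in $(0,\infty)$.

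\begin{proof}[Proof of Theorem~\ref{t:off}(1)]
By \eqref{e:tail} and Proposition~\ref{p:decay}(1), $\varepsilon_n\le Cn^{-\sigma}$ on $I$ for every $\sigma$. Under Assumption~\ref{a:low} we conclude by Proposition~\ref{p:smooth}.

Suppose instead that $K\in C^\infty$, so that $f$ is smooth. We change the level by rescaling the field, as was done for the RPW in \cite{BMM3}. Fix $\sigma$, and take $p,p'$ from Lemma~\ref{l:approx}. Patch together the Taylor polynomials of $f$ of degree $k$ at the points of $n^{-1}\Z^2\cap\Lambda_{n+1}$, using a smooth partition of unity at scale $1/n$. The resulting field $f_n$ satisfies $\E\|f-f_n\|_{C^1(\Lambda_n)}\le Cn^{2-k}\le Cn^{-p'}$ for a large fixed $k$. It can be written as $\sum_{j\le m}\zeta_je_j$, with $m\le Cn^4$, deterministic functions $e_j$, and independent standard Gaussians $\zeta_j$. As $\Phi_{n,p}$ depends only on the zero set,
\[
F_n(\ell):=\E\Phi_{n,p}(f_n-\ell)=\int_{\R^m}\Phi_{n,p}\Big(\sum_jx_je_j-1\Big)\Big(\frac\ell{\sqrt{2\pi}}\Big)^me^{-\ell^2|x|^2/2}\,dx.
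\]
This is holomorphic where $\operatorname{Re}\ell^2>0$. Its modulus is at most $n^p(|\ell|^2/\operatorname{Re}\ell^2)^{m/2}$, which is at most $Cn^p$ on $I+i(-n^{-2},n^{-2})$. By Lemmas~\ref{l:approx} and~\ref{l:bern}(1), $c_{LS}\in C^s(I)$ for all $s<\sigma/2$, and $\sigma$ is arbitrary.
\end{proof}

\subsection{Analyticity}

We now assume the hypotheses of Theorem~\ref{t:off}(2). For analyticity we can afford only $O(n)$ coordinates for a level line of size $n$, with an error of $e^{-cn}$. So we shall reveal many coordinates only near squares where the field is unstable. The next lemma shows that the total instability is of order $n$.

\begin{lemma}\label{l:joint}
There is $\gamma>0$ such that, for all finite $D$ and all $\ell\in I$,
\[
\E\prod_{u\in D}\max\{1,\Delta_u(f-\ell)^{-\gamma}\}\le e^{C|D|}.
\]
\end{lemma}

\begin{proof}
Let $L$ be a large integer, and split $D$ into $L^2$ residue classes modulo $L$. By \eqref{e:NS} and H\"older's inequality, the lemma holds with $\gamma=1/4L^2$ if each class $D'$ satisfies $\E\prod_{D'}M_u^2\le e^{C|D'|}$ and $\E\prod_{D'}J_u\le e^{C|D'|}$.

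Up to the constant $|D'|$, the sum $\sum_{D'}M_u$ is the supremum of the Gaussian variables $\sum_{D'}\pm\partial^{\alpha_u}f(x_u)$, over signs, $x_u\in Q_u$ and $|\alpha_u|\le2$. Since $\nu>2$, these have variance at most $C|D'|$. Gaussian concentration gives $\E\exp(2\sum_{D'}M_u)\le e^{C|D'|}$, and the first bound follows.

For $L$ large and any $x_u\in Q_u$, the off-diagonal blocks of the covariance matrix of $(f(x_u),\nabla f(x_u))_{u\in D'}$ have small row sums. This matrix is therefore at least $c\,\mathrm{Id}$. So the vector is the sum of an i.i.d.\ $\mathcal N(0,c)$ vector and an independent one. Given the latter, the integrands defining the different $J_u$ are independent and have uniformly bounded means. Fubini's theorem gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:off}(2)]
Use the decomposition of Section~\ref{s:C2} with $\psi$ Gaussian, so that $\|\phi_v\|_u\le Ce^{-c|u-v|^2}$. Choose $b>0$ and $k_0\ge1$ such that
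\[
\sum_{v:|v-u|^2>k}|v-u|\,\|\phi_v\|_u\le e^{-bk}\qquad\text{for all }k\ge k_0.
\]
Fix $D$, and let $B=\{v\notin D:|\xi_v|>d(v,D)\}$. By independence, $\E_\ell e^{|B|}\le e^{C|D|}$. For a vector $\mathbf k=(k_u)_{u\in D}$ of integers $k_u\ge k_0$, put
\[
U=U(B,\mathbf k)=B\cup\bigcup_{u\in D}\{v:|v-u|^2\le k_u\}.
\]
Every $v\notin U$ satisfies $|\xi_v|\le d(v,D)$. Hence
\begin{equation}\label{e:cert}
\|w-w^U\|_u\le e^{-bk_u}\qquad\text{for all }u\in D.
\end{equation}

Start with all $k_u=k_0$. As long as some $u\in D$ has $\Delta_u(w^U)\le e^{-bk_u}$, increase $k_u$ by one for the first such $u$ in a fixed order, and update $U$. By \eqref{e:cert}, $k_u$ is increased only when $\Delta_u(w)\le2e^{-bk_u}$. So the procedure stops almost surely, with $k_u\le C+C\log_+(1/\Delta_u(w))$. When it stops, $N_D(w)=N_D(w^U)$ by \eqref{e:stable} and \eqref{e:cert}.

Let $V_D=|B|+\sum_uk_u$ for the final $\mathbf k$, so that $|U|\le CV_D$. By Lemma~\ref{l:joint} and the Cauchy-Schwarz inequality, there is $\gamma'>0$ with
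\begin{equation}\label{e:V}
\E_\ell e^{\gamma'V_D}\le e^{C|D|}.
\end{equation}
For a constant $C_1$ to be chosen, define
\[
F_n(\ell)=\sum_{|D|\le n}|D|^{-1}\E_\ell\big[N_D(w)\one_{\{V_D\le C_1n\}}\big].
\]
By \eqref{e:tail} and Proposition~\ref{p:decay}(2), $\varepsilon_n\le Ce^{-cn}$ on $I$. There are at most $C^n$ sets $D$ in the sum, so H\"older's inequality and \eqref{e:V} give
\[
0\le c_{LS}-F_n\le Ce^{-cn}+C^ne^{(C-\gamma'C_1)(1-1/q)n}\qquad\text{on }I.
\]
This is exponentially small once $C_1$ is large.

It remains to continue $F_n$ to complex levels. Split each expectation according to the value $B_0$ of $B$ and the final value $\mathbf k_0$ of $\mathbf k$, and let $U=U(B_0,\mathbf k_0)$. We have $\{B=B_0\}=\mathcal T_{U,D}\cap\{B\cap U=B_0\}$. A run of the procedure that ends at $\mathbf k_0$ visits only vectors below $\mathbf k_0$, so it reads only $f_0$ and $(\xi_v)_{v\in U}$. On this event $N_D(w)=N_D(w^U)$. Each term therefore has the form required by Lemma~\ref{l:cert}, with $|U|\le Cn$ and $\sum_{v\notin U}e^{-d(v,D)}\le Cn$. The terms are non-negative on $I$, and their sum is at most $\E Z$. By Montel's theorem, $F_n$ extends holomorphically to $I+i(-1,1)$, with $|F_n|\le e^{Cn}\E Z$. Lemma~\ref{l:bern}(2) shows that $c_{LS}$ is analytic on $I$, and \eqref{e:euler} gives the same for $c_{ES}$.
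\end{proof}

\end{document}
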